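# Collisions of Langevin and diffusing particles at all microscopic scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the first collision of two small Langevin particles in $\mathbb R^d$, $d\ge3$, for every ratio of collision radius to persistence length. The approximation holds in total variation, with a rate that is essentially optimal when $d=3$. Li's earlier theorems give weak convergence when the two lengths are polynomially separated. We bound the resulting coagulation kernel explicitly and show that, for $d=3$, its first correction to the ballistic limit has exponent $4/3$. It follows that the kernel is not determined by its ballistic and diffusive limits. The method also treats discontinuous anisotropic diffusivities, and periodic drifts at every ratio of radius to period.

## 1. Introduction and results

Fix $d\ge3$, distinct points $x_1,x_2\in\mathbb R^d$, a horizon $t_*>0$ and $\vartheta\in[0,1]$. Independent particles $X_1,X_2$ start from $x_1,x_2$. Put
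$$Z=X_1-X_2,\qquad \bar X=\vartheta X_1+(1-\vartheta)X_2 .$$
A *contact* is a time at which $|Z_t|\le r$, and $T$ is the first contact. We study
$$\mu(dt,dz)=P(T\in dt,\ \bar X_T\in dz)\quad\text{on }[0,t_*]\times\mathbb R^d .$$

Write $\varphi_a$ for the centred Gaussian density with covariance $a$, meaning $aI$ if $a$ is scalar. Set $s_d=|S^{d-1}|$, $c_d=(d-2)s_d/2$ and $\ell_0=\min(1,|x_1-x_2|/4)$. Constants $C,c$ may depend on the fixed data, but not on the microscopic lengths $r,\varepsilon,\lambda$.

The Langevin, or integrated Ornstein–Uhlenbeck, model is
$$dX_i=\varepsilon^{-1}U_i\,dt,\qquad dU_i=\varepsilon^{-1}b_i\,dB_i-\varepsilon^{-2}\tau_iU_i\,dt,\qquad U_i(0)=0,\tag{1}$$
with $b_i,\tau_i>0$. This is the model of Li [7], whose parameter is $N=\varepsilon^{-2}$. Define
$$\sigma_i^2=\frac{b_i^2}{2\tau_i},\quad a_i=\frac{b_i^2}{\tau_i^2},\quad \sigma^2=\sigma_1^2+\sigma_2^2,\quad a=a_1+a_2,\quad b^2=b_1^2+b_2^2,$$
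$$F(t,z)=\varphi_{a_1t}(z-x_1)\,\varphi_{a_2t}(z-x_2),\qquad \kappa_{\rm bal}(\rho)=\frac{s_d\,\sigma}{\sqrt{2\pi}}\rho^{d-1},\qquad \kappa_{\rm dif}(\rho)=c_d\,a\rho^{d-2}.$$

### Previous results

For Brownian particles with diffusivities $a_i$, Norris [8] proved that $\mu/\kappa_{\rm dif}(r)\to F\,dt\,dz$ weakly.

For (1), Li [7, Theorems 2.3 and 2.4] proved that $\mu/k\to F\,dt\,dz$ weakly away from $t=0$, as $r,\varepsilon\to0$, in two regimes. For a fixed $\delta>0$:

- $k=\varepsilon^{-1}\kappa_{\rm bal}(r)$ when $r<\varepsilon^{1+\delta}$;
- $k=\kappa_{\rm dif}(r)$ when $r>\varepsilon^{1-\delta}$.

These theorems give no rate, and they exclude the transition regime $r\asymp\varepsilon$. That regime has been studied in aerosol physics by interpolation formulas [2] and by simulation [3]. I know of no rigorous collision law for it.

Li also treated Hölder continuous scalar diffusivities with bounded drift [7, Theorem 2.1]. For drifts of period $\lambda$, Li found the two iterated limits in $r$ and $\lambda$ [7, Corollary 2.2]. For one particle in a periodic flow, Haynes, Hoang, Norris and Zygalakis [4] constructed the growth rate of the sausage and found its limits at small and large radius.

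### New results

Take $\varepsilon=1$, let $U=(U_1,U_2)$ be stationary, and write $\mathsf E$ for its expectation. Put $V=U_1-U_2$ and $Y_t=\int_0^tV_s\,ds$. For a time set $J$ let
$$\Sigma_\rho(J)=\{x:|x+Y_t|\le\rho\text{ for some }t\in J\},\qquad \kappa(\rho)=\lim_{n\to\infty}\frac1n\,\mathsf E|\Sigma_\rho([0,n))| .$$

**Theorem 1.** In model (1), for every $\beta<1$ and all $r,\varepsilon\in(0,\ell_0]$,
$$\left\|\frac{\mu}{\varepsilon^{d-2}\kappa(r/\varepsilon)}-F\,dt\,dz\right\|_{TV}\le C_\beta\max(r,\varepsilon)^\beta .$$
For $d=3$ this fails for every $\beta>1$.

**Theorem 2.**

(a) The function $\kappa$ is continuous and nondecreasing, and $\kappa(\rho)\asymp\rho^{d-1}/(1+\rho)$. For every $\rho>0$,
$$\kappa<\kappa_{\rm bal},\qquad \frac1\kappa\ge\frac1{\kappa_{\rm dif}}+\frac1{2\kappa_{\rm bal}} .$$

(b) As $\rho\to\infty$, $\kappa/\kappa_{\rm dif}=1+O(\rho^{-1}\sqrt{\log\rho})$.

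(c) As $\rho\to0$, $\kappa/\kappa_{\rm bal}=1-O(\rho^{4/3})$. For $d=3$,
$$\frac{\kappa(\rho)}{\kappa_{\rm bal}(\rho)}=1-(\Gamma+o(1))\Big(\frac{b^2\rho}{\sigma^3}\Big)^{4/3}.$$
Here, with $e$ a unit vector and $B$ a standard Brownian motion,
$$\Gamma=\frac1{2\pi}\int_{\mathbb R^3}(e\cdot y)^+\,P\Big(\exists t>0:\Big|e+ty+\int_0^tB_s\,ds\Big|\le1\Big)dy\in(0,\infty).$$

**Corollary 3.**

(i) As $r,\varepsilon\to0$, Li's ballistic formula holds if and only if $r/\varepsilon\to0$. The diffusive formula holds if and only if $r/\varepsilon\to\infty$.

(ii) Let $d=3$ and $\tau_1\ne\tau_2$. For all small $\rho$, $\kappa(\rho)$ is strictly smaller than the kernel of a pair with equal relaxation rates and the same $\sigma$ and $a$.

The simulations in [3] suggest that the normalised kernel depends only on the Knudsen number $a/(2\sigma\rho)$. By (ii), this cannot be exact when the relaxation rates differ.

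Next let $X_i$ have generator
$$\frac1{2\theta_i}\nabla\cdot(\mathsf A_i\nabla)+\eta_i\cdot\nabla .\tag{2}$$
Here $\theta_i$ and $\eta_i$ are Borel, $\mathsf A_i$ is a Lipschitz matrix field that need not be symmetric, and
$$K^{-1}\le\theta_i\le K,\qquad |\eta_i|,|\mathsf A_i|\le K,\qquad y\cdot\mathsf A_iy\ge K^{-1}|y|^2 .$$
The process is well defined by time change and Girsanov's theorem. Its diffusion matrix is $a_i=(\mathsf A_i+\mathsf A_i^T)/(2\theta_i)$. The choice $\mathsf A_i=I$ gives every measurable scalar diffusivity bounded above and away from zero.

Let $q_i(t,x,y)$ be the transition density with respect to $\theta_i(y)dy$, so that $p_i=q_i\theta_i$ is the Lebesgue density. Define
$$\operatorname{Cap}(a)=\inf\Big\{\tfrac12\int\nabla\phi\cdot a\nabla\phi:\ \phi\in C_c^\infty,\ \phi\ge1\text{ on the unit ball}\Big\},$$
which equals $c_da$ for scalar $a$. We use the classical fact [10] that the expected volume of the $\rho$-sausage of a Brownian motion with covariance $a$ grows at asymptotic rate $\operatorname{Cap}(a)\rho^{d-2}$.

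**Theorem 4.**

(a) In model (2), let $m_r$ be the stationary collision measure (3) of the pair with $\eta_i=0$. There are $C,\beta>0$, depending on the coefficients only through $K$, such that for $r\le\ell_0$,
$$\big\|\mu-q_1(t,x_1,z)q_2(t,x_2,z)\,dt\,m_r(dz)\big\|_{TV}\le Cr^{d-2+\beta}.$$

(b) For fixed coefficients, as $r\to0$,
$$r^{2-d}\mu\to\operatorname{Cap}\big(a_1(z)+a_2(z)\big)\,p_1(t,x_1,z)\,p_2(t,x_2,z)\,dt\,dz\quad\text{weakly}.$$

(c) Let $dX_i=\sqrt{a_i}\,dB_i+\lambda^{-1}v_i(X_i/\lambda)\,dt$, where $a_i>0$ is constant and $v_i$ is Lipschitz, $\mathbb Z^d$-periodic, divergence-free and of mean zero. Let $\bar a_i$ be the homogenised covariance matrices. There is a function $\kappa_{\rm per}(\rho)\asymp\rho^{d-2}$ such that, as $(r,\lambda)\to(0,0)$ in any manner,
$$\frac{\mu}{\lambda^{d-2}\kappa_{\rm per}(r/\lambda)}\to\varphi_{\bar a_1t}(z-x_1)\varphi_{\bar a_2t}(z-x_2)\,dt\,dz\quad\text{weakly}.$$
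The ratio $\kappa_{\rm per}(\rho)/\rho^{d-2}$ tends to $c_d(a_1+a_2)$ as $\rho\to0$, and to $\operatorname{Cap}(\bar a_1+\bar a_2)$ as $\rho\to\infty$.

The proofs compare the pair with a stationary pair, separately at each dyadic scale of the time since the previous contact. Viewing capacity as a stationary rate of first visits is classical, as is summing return probabilities for sausages; see [4, 10]. The last inequality of Theorem 2(a) adapts Thomson's principle. All results concern one pair of particles; the many-particle limit is not addressed.

## 2. A comparison principle

Let $\xi$ be a continuous strong Markov process having $(X_1,X_2)$ among its coordinates. Write $P_\xi$ for its laws, and $P$ for the law from the given initial state.

Let $\mathbb Q$ be a $\sigma$-finite stationary Markov measure on paths indexed by $\mathbb R$, with one-time marginal $\pi$. Given $\xi_t$, the reversed past $(\xi_{t-s})_{s\ge0}$ is independent of the future. Call its law $\hat P_{\xi_t}$.

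On two-sided paths, $T$ is the infimum of all contacts in $\mathbb R$. Stationarity and the local finiteness in (A) below give, on $\{T\in\mathbb R\}$,
$$\mathbb Q(T\in dt,\ \bar X_T\in dz)=dt\,m(dz).\tag{3}$$

Fix a length $\ell\in[r,1]$, a rate $\bar k>0$, an exponent $\alpha\in(0,1]$ and a weight $w\ge1$ on the state space. Put $\omega(z)=(1+|z|)^{-d-1}$. In this section $F$ is any measurable function on $[0,t_*+1]\times\mathbb R^d$ with $0\le F\le C\omega$.

For a *window* $I=[t,t+\ell^2)$, let $A_I$ be the event of a contact in $I$, and let $S_I$ be the first such contact. Set
$$F_I=F(S_I,\bar X_{S_I}),\quad \omega_I=\omega(\bar X_{S_I}),\quad w_I=\sup_{s\in I}w(\xi_s),\quad \mathbb Q_I=\frac{\omega_I1_{A_I}}{\bar k\ell^2}\,\mathbb Q .$$
Assume the following, for all windows and all integers $n\ge1$.

**(A)** $\mathbb Q_I[w_I^n]\le C_n$.

**(B)** For $h>0$, both $P_\xi(\text{contact in }[h,t_*+1])$ and $\hat P_\xi(\text{contact in }[h,\infty))$ are at most $Cw(\xi)\ell/\sqrt h$.

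**(C)** For $\ell^2\le h\le t/2$ and $t\le t_*$, the $P$-law of the path on $[t-h,t+\ell^2]$ has a density $\Lambda$ with respect to its $\mathbb Q$-law, and
$$\|(\Lambda-F_I)/\omega_I\|_{L^n(\mathbb Q_I)}\le C_nh^{\alpha/2}\ell^{-d/n}.$$

**(D)** $E[w(\xi_T);T<2\ell^2]\le C\bar k\ell^2$.

**Proposition 5.** Under (A)–(D), $\|\mu-F\,dt\,m(dz)\|_{TV}\le C_\beta\bar k\ell^\beta$ for every $\beta<\alpha$.

*Proof.* Let $g$ be measurable with $|g|\le1$ and $g(t,\cdot)=0$ for $t>t_*$. Put $g_I=g(S_I,\bar X_{S_I})$. Cover $[0,t_*]$ by consecutive windows starting at $0$. By (D) and (A), the first two carry mass at most $C\bar k\ell^2$ under either measure.

Consider another window $I=[t,t+\ell^2)$. Let $H_h$ be the event of a contact in $[t-h,t)$, and $H_\infty$ the event of any contact before $t$. Put $h_j=2^j\ell^2$, and choose $J\ge0$ with $t/4<h_J\le t/2$. Define
$$\Omega_0=A_I\setminus H_{h_0},\qquad \Omega_j=A_I\cap(H_{h_j}\setminus H_{h_{j-1}}),\qquad R_I=A_I\cap(H_\infty\setminus H_{h_J}).$$
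Under both $P$ and $\mathbb Q$,
$$1_{\{T\in I\}}=1_{\Omega_0}-\sum_{j=1}^J1_{\Omega_j}-1_{R_I}.$$
The density defining $\mathbb Q_I$ depends only on the path from time $t$ onwards. Hence (B) and (A) give
$$\mathbb Q_I(\text{contact before }t-h)\le C\ell/\sqrt h .\tag{4}$$
In particular $\mathbb Q_I(\Omega_j)\le C2^{-j/2}$.

*The terms $\Omega_j$.* The event $\Omega_j$ depends only on the path on $[t-h_j,t+\ell^2]$. By (C), Hölder's inequality and $2^j\le t_*\ell^{-2}$,
$$\big|E[g_I;\Omega_j]-\mathbb Q[g_IF_I;\Omega_j]\big|\le C_n\bar k\ell^2\,h_j^{\alpha/2}\ell^{-d/n}\,2^{-\frac j2(1-\frac1n)}\le C_n\bar k\ell^{2+\alpha-(d+1)/n}.$$
There are $O(\ell^{-2})$ windows and $O(\log(2/\ell))$ values of $j$. For large $n$ the total is at most $C_\beta\bar k\ell^\beta$.

*The remainder under $\mathbb Q$.* By (4), $\mathbb Q[F_I;R_I]\le C\bar k\ell^3/\sqrt t$. The sum over windows is at most $C\bar k\ell$.

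*The remainder under $P$.* Apply (C) with $h=\ell^2$ and $n\ge d/\alpha$. Together with (A), it gives $E[w_I;A_I]\le C\bar k\ell^2$. Using (D) as well,
$$E[w(\xi_T);T<s]\le C\bar ks\qquad(2\ell^2\le s\le t_*).$$
On $R_I$ there is a contact in $I$, there is none in $[3t/4,t)$, and $T<3t/4$. So the events $R_I$ with $t\in[s,4s/3)$ are disjoint. On their union $T<s$, and another contact occurs at least $s/4$ after $T$.

By the strong Markov property and (B), their total probability is at most $C\bar k\ell\sqrt s$. Summing over $s=2\ell^2(4/3)^i\le t_*$ gives $C\bar k\ell$. ∎

To check (C) we use an elementary observation. Put
$$G_i(s,z)=s^{-d/2}\big(1+|z-x_i|/\sqrt s\big)^{-2d-1}.$$
Since $\max_i|z-x_i|\ge c(1+|z|)$, we have $G_1G_2\le C\sqrt s\,\omega(z)$. In particular, a product of two kernels with Gaussian upper bounds centred at $x_1,x_2$ is at most $C\omega$ on bounded time intervals.

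Suppose also that $0<h\le s\le t_*$, $W\ge1$, and nonnegative numbers $\Lambda_i,\Lambda_i'$ satisfy
$$\Lambda_i+\Lambda_i'\le CW^CG_i(s,z),\qquad|\Lambda_i-\Lambda_i'|\le CW^C(h/s)^{\alpha/2}G_i(s,z).\tag{5}$$
Then
$$|\Lambda_1\Lambda_2-\Lambda_1'\Lambda_2'|\le CW^Ch^{\alpha/2}\omega(z).\tag{6}$$

## 3. Proof of Theorem 1

Write $X=(X_1,X_2)$ and $\xi=(X,U)$. Under $\mathbb Q$, let $U$ be two-sided and stationary, with Gaussian marginal $\gamma$, and let $X_0$ be independent with Lebesgue distribution. Thus $\pi=dx\,\gamma(du)$. The reversed process is again (1), after a change of sign of $U$. Take
$$\ell=\max(r,\varepsilon),\qquad\bar k=r^{d-1}/\ell,\qquad\alpha=1,\qquad w(x,u)=(1+\varepsilon|u|/\ell)^d .$$
Write $\operatorname{osc}_J$ for the oscillation of $X$ on a time interval $J$, and $\|\cdot\|_n$ for $L^n$ norms.

**Two Gaussian facts.** From any state $(x,u)$, for $n\ge2$ and $h\ge\varepsilon^2$,
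$$\|U_s\|_n\le|u|+C_n,\qquad\Big\|\varepsilon\sup_{[0,h]}|U|+\operatorname{osc}_{[0,h]}\Big\|_n\le C_n(\sqrt h+\varepsilon|u|).\tag{7}$$
Indeed, the supremum of the centred part of $U$ over a time interval of length $\varepsilon^2$ has bounded moments. Its supremum over $[0,h]$ therefore has $L^n$ norm at most $C_n(h/\varepsilon^2)^{1/n}$. The bound on the oscillation follows because $X_i+\varepsilon U_i/\tau_i$ is a Brownian motion of diffusivity $a_i$.

Second, given $U_s$, the position $X_i(s)$ is Gaussian with mean and coordinate variance
$$X_i(0)+\frac{\varepsilon}{\tau_i}\tanh\Big(\frac{\tau_is}{2\varepsilon^2}\Big)\big(U_i(0)+U_i(s)\big),\qquad\nu_i(s)=a_i\Big(s-\frac{2\varepsilon^2}{\tau_i}\tanh\frac{\tau_is}{2\varepsilon^2}\Big).\tag{8}$$
For $s\ge\varepsilon^2$ we have $\nu_i(s)\asymp s$ and $|\nu_i(s)-a_is|\le C\varepsilon^2$.

**Condition (B).** Let $s\ge\ell^2$. By (8) and the Markov property, the density of $Z_s$ given all velocities from time $s$ onwards is at most $Cs^{-d/2}$. A contact in $[s,s+\ell^2]$ requires $|Z_s|\le r+2\operatorname{osc}_{[s,s+\ell^2]}$. By (7), this has probability at most $Cw(\xi)\ell^ds^{-d/2}$. Summing over windows,
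$$P_\xi(\text{contact in }[h,\infty))\le Cw(\xi)(\ell^2/h)^{d/2-1}\qquad(h\ge\ell^2).\tag{9}$$
This holds for all $r,\varepsilon>0$. It implies (B), which is trivial for $h<\ell^2$. It also shows that $|Z_t|\to\infty$ almost surely.

**Condition (A).** We claim that every functional $\Xi\ge0$ of the velocity path satisfies
$$\mathbb Q_I[\Xi]\le C\|\Xi\|_2,\tag{10}$$
where the norm is taken under the stationary velocity law.

Fix the velocities and use the coordinates $(Z_t,\bar X_t)$, which have unit Jacobian. For fixed $Z_t$, both $S_I$ and $\bar X_{S_I}-\bar X_t$ are determined. Integrating $\omega_I$ over $\bar X_t$ therefore gives $\int\omega$. The admissible values of $-Z_t$ form the $r$-neighbourhood $\Sigma$ of the curve $(Z_s-Z_t)_{s\in I}$.

If $r\ge\varepsilon$, use $|\Sigma|\le C(r+\operatorname{osc}_I)^d$. If $r<\varepsilon$, use
$$|\Sigma|\le Cr^{d-1}(r+\text{length of the curve}),\tag{11}$$
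where the length has $L^2$ norm at most $C\varepsilon$. In both cases $|\Sigma|$ has $L^2$ norm at most $C\bar k\ell^2$. Cauchy–Schwarz gives (10), and then (7) gives (A).

**Condition (C).** Put $s=t-h\ge h$, $z=\bar X_{S_I}$, and
$$W=1+h^{-1/2}\big(\operatorname{osc}_{[s,s+2h]}+\varepsilon|U_s|\big).$$
By (7) and (10), all $\mathbb Q_I$-moments of $W$ are bounded.

The density $\Lambda$ is the density of $\xi_s$ with respect to $\pi$. By (8) it equals $\Lambda_1\Lambda_2$, where
$$\Lambda_i=(1-e_i)^{-d/2}\exp\Big(-\frac{e_i|U_i(s)|^2}{2\sigma_i^2(1-e_i)}\Big)\cdot\varphi_{\nu_i(s)}\big(X_i(s)-x_i-\varepsilon k_iU_i(s)\big),$$
with $e_i=e^{-2\tau_is/\varepsilon^2}$ and $0\le k_i\le1/\tau_i$.

The factor before the dot is bounded. It differs from $1$ by at most $Ce_i(1+|U_s|^2)\le CW^2h/s$.

Compare the other factor with $\Lambda_i'=\varphi_{a_iS_I}(z-x_i)$. Both variances are of order $s$, and they differ by at most $Ch$. The arguments differ by at most $CW\sqrt h$, because $|X_i(S_I)-z|\le r$. The mean value theorem and the inequality $1+|x|\le(1+|x+y|)(1+|y|)$ now give (5) with $\alpha=1$. Then (6) gives (C).

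**Condition (D).** If $r\ge\varepsilon$, the event $T<2\ell^2$ forces $\operatorname{osc}_{[0,2\ell^2]}\ge c$. By (7), the expectation in (D) is then $O(\ell^n)$ for every $n$, while $\bar k\ell^2=\ell^d$.

Suppose $r<\varepsilon$, and put $M=1+\sup_{[0,2\varepsilon^2]}|U|$. Before a contact, $Z$ must cross the annulus $r\le|x|\le2r$. Hence
$$w(\xi_T)1_{\{T<2\varepsilon^2\}}\le\frac{C}{r\varepsilon}\int_0^{2\varepsilon^2}M^{d+1}1_{\{|Z_s|\le2r\}}\,ds .$$
Let $\nu I$ be the covariance of $Z_s$. Regress the process $U$ on the standard Gaussian vector $(Z_s-Z_0)/\sqrt\nu$. The regression coefficients are bounded, so
$$E[M^{d+1}\mid Z_s=x]\le C\big(1+|x-Z_0|/\sqrt\nu\big)^{d+1}.$$
For $|x|\le2r$ we have $|x-Z_0|\ge|Z_0|/2$. The product of the last bound with $\varphi_\nu(x-Z_0)$ is therefore bounded uniformly in $\nu>0$. So the integrand has expectation at most $Cr^d$, and the total is at most $Cr^{d-1}\varepsilon=C\bar k\ell^2$.

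**Identification of $m$.** By translation invariance, $m=k\,dz$. For $\varepsilon=1$ and $r=\rho$, the integration used for (10) gives
$$k=\mathsf E\big|\Sigma_\rho([0,1))\setminus\Sigma_\rho((-\infty,0))\big|.\tag{12}$$
By stationarity,
$$\mathsf E|\Sigma_\rho([0,n))|=\sum_{j=0}^{n-1}\mathsf E\big|\Sigma_\rho([0,1))\setminus\Sigma_\rho([-j,0))\big|,\tag{13}$$
and the summands decrease to (12). So $\kappa(\rho)$ exists and equals (12). For general $\varepsilon$, scaling gives $k=\varepsilon^{d-2}\kappa(r/\varepsilon)$.

Theorem 2(a), whose proof does not use Theorem 1, gives $k\asymp\bar k$. Proposition 5 now proves the estimate in Theorem 1.

**Optimality.** Let $d=3$ and $R=|x_1-x_2|$. Fix $r$ and let $\varepsilon\to0$. Theorem 2(b) gives $k\to2\pi ar$, and $Z$ converges in law to Brownian motion. The total masses of $\mu$ and $kF\,dt\,dz$ therefore tend respectively to
$$\frac rR\operatorname{erfc}\frac{R-r}{\sqrt{2at_*}}\qquad\text{and}\qquad\frac rR\operatorname{erfc}\frac{R}{\sqrt{2at_*}} .$$
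These differ by at least $cr^2$, which excludes $\beta>1$. ∎

## 4. Proof of Theorem 2

Throughout this section $\varepsilon=1$.

### 4.1 An escape formula

Each point of the set in (12) is uniquely of the form $\rho n-Y_t$, where $t\in[0,1)$, $|n|=1$, and $|\rho n+Y_s-Y_t|>\rho$ for all $s<t$. The map $(t,n)\mapsto\rho n-Y_t$ is $C^1$, with Jacobian $\rho^{d-1}|n\cdot V_t|$.

Apply the area formula, then stationarity, isotropy and time reversal. Since avoiding the ball for all positive times forces an initial velocity with nonnegative normal component, we obtain
$$\kappa(\rho)=s_d\rho^{d-1}\,\mathsf E\big[(e\cdot V_0)^+;\ |\rho e+Y_t|>\rho\ \text{ for all }t>0\big].\tag{14}$$

The balls with centre $-\rho e$ and radius $\rho$ increase with $\rho$, so $\kappa/\rho^{d-1}$ is nonincreasing. By its definition $\kappa$ is nondecreasing. Hence $\kappa$ is continuous.

Call $t>0$ a *return* if $|\rho e+Y_t|\le\rho$, and put
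$$D(J)=\mathsf E[(e\cdot V_0)^+;\ \text{there is a return in }J].$$
Then (14) reads
$$1-\frac{\kappa}{\kappa_{\rm bal}}=\frac{\sqrt{2\pi}}{\sigma}D((0,\infty)).\tag{15}$$
The right side is positive, because $V$ has full support in $C([0,1];\mathbb R^d)$.

### 4.2 Large radius

Put $\chi=U_1/\tau_1-U_2/\tau_2$. Then $Y+\chi$ is a Brownian motion of diffusivity $a$. Call a unit time interval *bad* if $\sup|\chi|>L:=C_0\sqrt{\log\rho}$ on it. By Gaussian concentration, for large $C_0$ and $\rho$ this has probability at most $\rho^{-2d}$.

Over a unit interval, the sausage of either path with radius at most $2\rho$ has volume with $L^2$ norm at most $C\rho^d$. So bad intervals contribute expected volume $O(1)$ per unit time. On good intervals the two paths are within distance $L$. Consequently
$$\kappa_{\rm dif}(\rho-L)-C\le\kappa(\rho)\le\kappa_{\rm dif}(\rho+L)+C,$$
which proves (b).

### 4.3 Small radius

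We first prove that, for $\rho\le1$,
$$D([s,2s])\le\begin{cases}C\rho\sqrt s,&0<s\le\rho^{2/3},\\ C\rho^2/s,&\rho^{2/3}\le s\le1,\end{cases}\qquad\quad D([1,\infty))\le C\rho^2.\tag{16}$$

Write $Y_t=\psi(t)V_0+\tilde Y_t$, where $\psi(t)=\sigma^{-2}\int_0^t\sum_i\sigma_i^2e^{-\tau_is}ds$. By Gaussian regression, $\tilde Y$ is independent of $V_0$. For $t\le2$ we have $ct\le\psi(t)\le t$, and (1) gives
$$\frac{d}{dt}\tilde Y_t=b_1B_1(t)-b_2B_2(t)+O\Big(t\sup_{[0,t]}|U|\Big).\tag{17}$$

Fix $s\le1$, and put $\zeta_t=\tilde Y_t/\psi(t)$ for $t\in[s,2s]$. By (17), both $\sup|\zeta|$ and the length of the curve $\zeta$ are at most $M\sqrt s$. Here $M\ge1$ is independent of $V_0$, and its moments are bounded uniformly in $s$.

A return at $t$ means that
$$\psi(t)|V_0+\zeta_t|^2\le-2\rho\,e\cdot(V_0+\zeta_t).$$
When $e\cdot V_0>0$, this implies
$$e\cdot V_0\le M\sqrt s,\qquad|V_0+\zeta_t|^2\le CM\rho/\sqrt s,\qquad|V_0+\zeta_t|\le C\rho/s .$$

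If $s\le\rho^{2/3}$, the second inequality gives $|V_0|^2\le CM^2\rho/\sqrt s$. Integrate over $e\cdot V_0$ and two coordinates orthogonal to $e$, whose joint density is bounded. This gives $D([s,2s])\le C\,\mathsf E[M^4]\,s\cdot\rho/\sqrt s$.

If $s\ge\rho^{2/3}$, then $\rho/s\le\sqrt s\le1$. The third inequality places $V_0$ within distance $C\rho/s$ of the curve $-\zeta$. By (11), this neighbourhood has volume at most $CM\sqrt s\,(\rho/s)^2$. Hence $D([s,2s])\le C\,\mathsf E[M^2]\rho^2/s$.

For $t\ge1$, each coordinate of $Y_t$ has variance of order $t$. Gaussian regression gives
$$\mathsf E\big[|V_0|(1+|V_t|);\ |Y_t|\le3\rho\big]\le C\rho^dt^{-d/2}.$$
At a return, $|Y_t|\le2\rho$. So the indicator of a return in $[1,\infty)$ is at most
$$1_{\{|Y_1|\le3\rho\}}+\rho^{-1}\int_1^\infty|V_t|1_{\{|Y_t|\le3\rho\}}\,dt .$$
Thus $D([1,\infty))\le C\rho^{d-1}$, and (16) is proved.

Summing (16) dyadically gives $D((0,\infty))\le C\rho^{4/3}$. This is the first assertion of (c). Together with (b) and monotonicity, it yields $\kappa\asymp\rho^{d-1}/(1+\rho)$.

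Now let $d=3$. Put $t_\rho=(\rho/b)^{2/3}$ and $v_\rho=\rho/t_\rho=(b^2\rho)^{1/3}$. For small $\delta>0$ let $J_\delta=[\delta t_\rho,t_\rho/\delta]$. By (16),
$$\limsup_{\rho\to0}\ v_\rho^{-4}D((0,\infty)\setminus J_\delta)\le C\sqrt\delta.\tag{18}$$
The substitution $V_0=v_\rho y$ gives
$$v_\rho^{-4}D(J_\delta)=\mathsf E\int(e\cdot y)^+\varphi_{\sigma^2}(v_\rho y)\,1\Big\{\min_{\delta\le t\le1/\delta}\Big|e+\frac{\psi(t_\rho t)}{t_\rho}y+\frac{\tilde Y_{t_\rho t}}\rho\Big|\le1\Big\}dy .$$

Here $\psi(t_\rho t)/t_\rho\to t$ uniformly. By (17), $\rho^{-1}\tilde Y_{t_\rho t}$ converges in law in $C[0,1/\delta]$ to $\int_0^tB$, and its supremum has bounded moments. On the event in the indicator, $|y|$ is at most $C_\delta$ times one plus this supremum. The inner integrals are therefore uniformly integrable.

Use a Skorokhod representation. For each limiting path, the indicator converges except at those $y$ where the limiting minimum equals $1$. Each such $y$ lies on the boundary of an open ball on which the minimum is less than $1$. The exceptional set thus has no density points, so it is Lebesgue null. Therefore
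$$v_\rho^{-4}D(J_\delta)\to(2\pi\sigma^2)^{-3/2}\int(e\cdot y)^+P\Big(\min_{\delta\le t\le1/\delta}\Big|e+ty+\int_0^tB\Big|\le1\Big)dy .$$

These limits are bounded uniformly in $\delta$, so $\Gamma<\infty$ by monotone convergence. The full support of Wiener measure gives $\Gamma>0$. Let $\delta\to0$ and use (18) and (15) to obtain (c).

### 4.4 The explicit upper bound

Fix $\rho$; constants in this subsection may depend on it. For $|x|>\rho$, let $f(x,u)$ be the probability of no contact when $Z_0=x$ and $U_0=u$. Put $v=u_1-u_2$ and
$$\mathcal S=\sum_i\big(\tfrac12b_i^2\Delta_{u_i}-\tau_iu_i\cdot\nabla_{u_i}\big).$$
The function $f$ is bounded and harmonic for $v\cdot\nabla_x+\mathcal S$. The vector fields $\partial_{u}$ and their brackets with the drift span the whole space, so $f$ is smooth by Hörmander's theorem [5].

Put $n=x/|x|$ and $v_n=v\cdot n$. Let $\langle\cdot\rangle_R$ denote integration against $\gamma(du)$ and surface measure on $\{|x|=R\}$. Define
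$$\Phi=\langle v_nf\rangle_R,\qquad\Psi(R)=\tfrac12\langle v_nf^2\rangle_R .$$
Integrate the equations for $f$ and $f^2/2$ over annuli. This shows that $\Phi$ does not depend on $R$, and that $\Psi$ is locally absolutely continuous with
$$\Psi'(R)=\Big\langle\tfrac12\sum_ib_i^2|\nabla_{u_i}f|^2\Big\rangle_R .$$
To justify the integration in $u$, insert dilated smooth cutoffs $\chi_L\uparrow1$. The operator $\mathcal S$ is symmetric in $L^2(\gamma)$, $\mathcal S\chi_L\to0$ boundedly, and the gradient term converges monotonically.

Gaussian integration by parts gives
$$\langle v_n\phi\rangle_R=\langle n\cdot(\sigma_1^2\nabla_{u_1}\phi-\sigma_2^2\nabla_{u_2}\phi)\rangle_R .$$
Apply this to $\phi=f$ and to $\phi=\frac12(1-f)^2$. Since $\sum_i2\sigma_i^4/b_i^2=a/2$, Cauchy–Schwarz yields, for almost every $R$,
$$\Phi^2\le\tfrac a2s_dR^{d-1}\Psi',\qquad(\Psi-\Phi)^2\le\tfrac a2\langle(1-f)^2\rangle_R\,\Psi'.\tag{19}$$

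*Behaviour at infinity.* For large $R=|x|$, use (7) up to time $R$ and (9) afterwards. This gives $1-f\le C(1+|u|)^dR^{1-d/2}$, so $\langle(1-f)^2\rangle_R\le CR$.

If $\Psi-\Phi$ were positive somewhere, it would stay positive. Then (19) would give $\big(1/(\Psi-\Phi)\big)'\le-c/R$ for large $R$, which is impossible for a positive function. Hence $\Psi\le\Phi$.

*Behaviour at the sphere.* Let $R\downarrow\rho$. If $v_n<0$, then $f(Rn,u)\to0$.

If $v_n>0$, a path from $\rho n$ that never returns also avoids the ball when started from $Rn$, provided $R$ is close enough to $\rho$. Indeed, it moves outwards initially, and afterwards it stays a positive distance from the ball by transience. Fatou's lemma and (14) give $\Phi\ge\kappa>0$.

Since $\langle v_n^+\rangle_\rho=\kappa_{\rm bal}$, Cauchy–Schwarz also gives $\Phi^2\le2\kappa_{\rm bal}\Psi(\rho+)$.

Integrating the first inequality of (19) now yields
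$$\Phi\ge\Psi(\rho+)+\int_\rho^\infty\Psi'\,dR\ge\Phi^2\Big(\frac1{2\kappa_{\rm bal}}+\frac1{\kappa_{\rm dif}}\Big).$$
As $\Phi\ge\kappa$, this completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** The ratios $\kappa/\kappa_{\rm bal}$ and $\kappa/\kappa_{\rm dif}$ are continuous and strictly less than $1$. Their limits at $(0,\infty)$ are $(1,0)$ and $(0,1)$ respectively. Theorem 1 then gives (i).

For (ii), Cauchy–Schwarz gives
$$ab^2=4\Big(\sum_i\sigma_i^2/\tau_i\Big)\Big(\sum_i\sigma_i^2\tau_i\Big)\ge4\sigma^4,$$
with equality exactly when $\tau_1=\tau_2$. So at fixed $a$ and $\sigma$, unequal rates give a strictly larger $b$. Apply Theorem 2(c). ∎

## 5. Proof of Theorem 4

We use the Nash–Aronson estimates for (2); see [1], and [9] for the weighted form. There are $C$ and $\alpha\in(0,\frac12]$, depending on the coefficients only through $K$, such that
$$q_i(t,x,y)\le Ct^{-d/2}e^{-|x-y|^2/Ct},\qquad P_x\Big(\sup_{s\le t}|X_i(s)-x|\ge R\Big)\le Ce^{-R^2/Ct},\tag{20}$$
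$$|q_i(t',x,y')-q_i(t,x,y)|\le Ct^{-d/2}\Big(\frac{\sqrt{t'-t}+|y'-y|}{\sqrt t}\Big)^{2\alpha}\qquad(t\le t').\tag{21}$$
These hold on bounded time intervals, and for all times if $\eta_i=0$.

### Part (a)

Let $\mathbb Q$ be the stationary measure of the pair with $\eta_i=0$, so that $\pi=\theta_1(y_1)\theta_2(y_2)\,dy_1dy_2$. Time reversal replaces $\mathsf A_i$ by $\mathsf A_i^T$. Take $\ell=r$, $\bar k=r^{d-2}$, $w=1$ and $F=q_1q_2$.

Condition (D) follows from the second estimate in (20). For (B), both estimates give
$$P_\xi(\text{contact in }[s,s+r^2])\le CE_\xi\, e^{-|Z_s|^2/Cr^2}\le Cr^ds^{-d/2}.$$
The same bound holds for $\hat P_\xi$ at all times. Summing over windows proves (B).

Suppose $r^2\le h\le t_*+1$ and $I\subset[s,s+2h]$. Given $\xi_s=(y_1,y_2)$, the event $A_I$ has probability at most $Ce^{-|y_1-y_2|^2/Ch}$. On this event, $\omega_I\le C\omega(y_1)(1+\operatorname{osc}_{[s,s+2h]})^{d+1}$.

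Let $\Xi\ge0$ have uniformly bounded second moment given $\xi_s$. Hölder's inequality and integration over $(y_1,y_2)$ give
$$\mathbb Q[\omega_I\Xi;A_I]\le Ch^{d/2}.\tag{22}$$
The case $s=t$, $h=r^2$, $\Xi=1$ is (A).

For (C), put $s=t-h$. Then $\Lambda=\Lambda_1\Lambda_2\mathcal E$, where $\Lambda_i=q_i(s,x_i,X_i(s))$ and $\mathcal E$ is the Girsanov density for the drifts $\eta_i$ on $[s,t+r^2]$. Given $\xi_s$, we have $\|\mathcal E-1\|_n\le C_n\sqrt h$.

Put $z=\bar X_{S_I}$, $\Lambda_i'=q_i(S_I,x_i,z)$ and $W=1+h^{-1/2}\operatorname{osc}_{[s,s+2h]}$. The first bound in (5) follows from (20). The second follows by taking the geometric mean of the bounds on $|\Lambda_i-\Lambda_i'|$ given by (20) and (21). By (6),
$$|\Lambda-F_I|\le Ch^{\alpha/2}\omega_I\,\Xi,\qquad\Xi=W^C\big(1+h^{-1/2}|\mathcal E-1|\big).$$
All conditional moments of $\Xi$ are bounded, so (22) gives $\mathbb Q_I[\Xi^n]\le C_nr^{-d}$. This is (C), and Proposition 5 proves (a).

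The class of coefficients with $\eta_i=0$ is invariant under translation and dilation. So (22) with $r=1$, followed by scaling, also gives
$$m_r(B(z,r))\le Cr^{2d-2}\qquad(z\in\mathbb R^d,\ r>0).\tag{23}$$

### Stability of the collision measure

**Lemma 6.** Take $r=1$ and a sequence of coefficients with $\eta_i=0$ and a common $K$. Suppose that $\theta_i$ converges in $L^1_{\rm loc}$ to a constant $\bar\theta_i$. Suppose also that, from every starting point, $X_i$ converges in law to Brownian motion with nondegenerate covariance $\bar a_i$. Then
$$m_1\to\bar\theta_1\bar\theta_2\operatorname{Cap}(\bar a_1+\bar a_2)\,dz\quad\text{vaguely}.$$

*Proof.* Let $\phi\in C_c$. Apply (4) to the window $[h,h+1)$. Uniformly along the sequence, and also for the Brownian limit,
$$\Big|\int\phi\,dm_1-\int E_\xi[\phi(\bar X_T);\,h\le T<h+1]\,\pi(d\xi)\Big|\le C_\phi h^{-1/2}.$$

For the Brownian pair, $T\notin\{h,h+1\}$ almost surely, and $Z$ enters the open unit ball immediately after touching it. The functional inside the expectation is therefore almost surely continuous, and the expectations converge. By (20) they are dominated by $Ce^{-|\xi|^2/C}$, where $C$ depends on $h$ and $\phi$.

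Pass to the limit along the sequence, then let $h\to\infty$. This shows that $m_1$ converges to the Brownian collision measure. By (12)–(13), applied to Brownian paths, that measure has density $\bar\theta_1\bar\theta_2$ times the growth rate of the unit sausage. ∎

### Part (b)

Let $z$ be a Lebesgue point of $\theta_1$ and $\theta_2$. Let $m^{z,r}$ be the unit-radius collision measure for the coefficients $\theta_i(z+r\,\cdot)$ and $\mathsf A_i(z+r\,\cdot)$.

The corresponding diffusions have drift $O(r)$. Their quadratic variations $\int_0^ta_i(z+rX_i(s))\,ds$ converge in $L^1$ to $ta_i(z)$, by (20) and the Lebesgue point property. The martingale central limit theorem and Lemma 6 give
$$m^{z,r}\to\Theta(z)\,dy,\qquad\Theta(z):=\theta_1(z)\theta_2(z)\operatorname{Cap}(a_1(z)+a_2(z)).$$

Take $g,\phi\in C_c$ with $\int\phi=1$, and put $\phi_r=r^{-d}\phi(\cdot/r)$. Scaling and Fubini's theorem give
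$$r^{2-d}\int g*\phi_r\,dm_r=\int g(z)\Big(\int\phi\,dm^{z,r}\Big)dz\longrightarrow\int g\,\Theta\,dz,$$
where (23) provides the domination.

By (23), the measures $r^{2-d}m_r$ have uniformly bounded mass on unit balls, and $g*\phi_r\to g$ uniformly. Hence
$$r^{2-d}m_r\to\Theta(z)\,dz\quad\text{vaguely}.\tag{24}$$
The same mass bound extends this convergence to continuous test functions dominated by $C\omega$. Since $q_1q_2$ is continuous for $t>0$ and at most $C\omega$, part (a) gives (b).

### Part (c)

There are periodic, Lipschitz, antisymmetric matrix fields $\mathsf H_i$ with $\frac12\nabla\cdot\mathsf H_i=v_i$. Moreover, as $\lambda\to0$, $X_i$ converges in law from every starting point to Brownian motion with covariance $\bar a_i\ge a_iI$. For both facts see [4, Section 2] and [6].

Thus the model has the form (2), with $\theta_i=1$, $\eta_i=0$ and $\mathsf A_i=a_iI+\mathsf H_i(\cdot/\lambda)$. The constant $K$ does not depend on $\lambda$.

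For $\lambda=1$, define $\kappa_{\rm per}(\rho)=m_\rho([0,1)^d)$. For general $\lambda$, scaling shows that $m_r$ is $\lambda\mathbb Z^d$-periodic with mean density
$$k=\lambda^{d-2}\kappa_{\rm per}(r/\lambda).$$
The limit of $\rho^{2-d}\kappa_{\rm per}(\rho)$ as $\rho\to0$ follows from (24). The limit as $\rho\to\infty$ follows from Lemma 6 with $r=1$ and $\lambda=1/\rho$.

For $\lambda=1$, let $\mathbb Q^\#$ be the quotient of $\mathbb Q$ by simultaneous lattice translations of both particles. This measure is stationary, and the telescoping in (13) gives
$$\kappa_{\rm per}(\rho)=\mathbb Q^\#(T\in[0,1))=\lim_{n\to\infty}n^{-1}\mathbb Q^\#(\text{contact in }[0,n)).$$
So $\kappa_{\rm per}$ is nondecreasing. With the two limits, this shows $\kappa_{\rm per}(\rho)\asymp\rho^{d-2}$, that is, $k\asymp r^{d-2}$.

Finally let $(r,\lambda)\to(0,0)$. The measures $m_r/k$ have mean density one and period tending to zero. They therefore converge vaguely to Lebesgue measure, with uniformly bounded mass on unit balls.

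By homogenisation and (21), $q_i(t,x_i,z)\to\varphi_{\bar a_it}(z-x_i)$ locally uniformly for $t>0$. Also $q_1q_2\le C\omega$ uniformly. Dividing the estimate in (a) by $k$ proves (c). ∎
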